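\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\KL}[2]{D\left(#1\,\middle\|\,#2\right)}
\newcommand{\law}{\mathcal{L}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A universal lower bound for co-adapted couplings\\ of reversible random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be two random walks on an arbitrary bounded-degree graph with $n$ vertices, started independently in equilibrium. We prove that, under every co-adapted coupling, the time they take to meet is with high probability at least of order $\log n\,\log\log\log n$. Hence there is no family of expanders on which a co-adapted coupling attains the order of the mixing time. The bound extends to all reversible chains, and fails without reversibility. For conjugacy-invariant walks on groups we obtain a stronger bound, of the best possible order.
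\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a transition matrix on a finite set $V$, reversible with respect to a strictly positive probability distribution $\pi$. Suppose that no row of $P$ has more than $\Delta\geq2$ non-zero entries, and put
\[
  M=\frac{\log(1/\pi_{\max})}{\log\Delta}\,,\qquad \pi_{\max}=\max_{x}\pi(x)\,.
\]
After $t$ steps the chain occupies one of at most $\Delta^t$ states, so it needs at least about $M$ steps to approach equilibrium. For the lazy simple random walk on a connected graph with $n$ vertices and degrees at most $d$, we may take $\Delta=d+1$, and then $M\geq\log(n/d)/\log(d+1)$. A \emph{family of expanders} is a sequence of such graphs with $d$ fixed, $n\to\infty$, and spectral gap bounded away from zero. On expanders the mixing time is of order $\log n$, so the counting bound has the right order. We ask whether two copies of a chain can ever be made to meet this quickly without knowledge of the future.

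\begin{defn}
A \emph{coupling} is a process $(X_t,Y_t)_{t\geq0}$ on $V\times V$, each of whose coordinates is a Markov chain with transition matrix $P$. Its \emph{coupling time} $\tau$ is the first time from which $X$ and $Y$ agree for ever.
\end{defn}

\begin{defn}\label{defn:co}
A coupling is \emph{co-adapted} if it is adapted to a filtration $(\mathcal F_t)$ for which
\[
  \law(X_{t+1}\mid\mathcal F_t)=P(X_t,\cdot)\quad\text{and}\quad
  \law(Y_{t+1}\mid\mathcal F_t)=P(Y_t,\cdot)\qquad\text{for all }t\geq0\,.
\]
\end{defn}

This class contains the usual Markovian couplings, including path couplings and those obtained by iterating independent random maps. Co-adapted chains can be kept together once they meet, so our bounds on $\tau$ also apply to the first meeting time.

\emph{Throughout, $X_0$ and $Y_0$ are independent with law $\pi$.} Since couplings chosen separately for each starting pair can be mixed, a lower bound for this start is also a lower bound for the worst starting pair. We work in discrete time. A coupling of two rate-one walks given by adapted jump rates becomes, on uniformisation at rate two, a co-adapted coupling for $(I+P)/2$.

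Connor and Jacka~\cite{CJ} found the fastest co-adapted coupling for the walk on the hypercube $\ZZ_2^n$, refining a coupling of Aldous~\cite{Aldous}; see also~\cite{Connor}. From opposite vertices it uses about $\frac12n\log n$ jumps, twice as many as a maximal coupling. Larger gaps are known for other particular chains~\cite{NN}, and Kumar and Ramesh~\cite{KR} found an exponential gap for the Jerrum--Sinclair chain. These results depend on the structure of the chain at hand. The closest general result is that of Salez~\cite{Salez}: large expanders cannot have non-negative Ollivier curvature, that is, they carry no co-adapted coupling under which graph distance is a supermartingale from every starting pair. This does not exclude a fast coupling that takes an indirect route. To our knowledge, no lower bound of larger order than the counting bound was known to hold for all bounded-degree graphs.

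In this paper we show that, as $M\to\infty$, every co-adapted coupling of every reversible chain satisfies
\begin{equation}\label{eqn:intro}
  \tau\geq(1-o(1))\,M\log_2\log M
\end{equation}
with high probability (Theorem~\ref{thm:main}). On every family of expanders, therefore, co-adapted couplings are slower than maximal ones by an unbounded factor (Corollary~\ref{cor:exp}). For conjugacy-invariant walks on groups we improve \eqref{eqn:intro} to $(\frac12-o(1))M\log M$, which is sharp up to a factor of two (Theorem~\ref{thm:group}). We do not know whether the order $M\log M$ holds in general.

\section{Co-adapted couplings on trees}\label{sec:trees}

A co-adapted coupling can be interrupted at any time and continued in several independent ways. It can therefore be run along the branches of a tree. This is a familiar way to bound the information that the leaves carry about the root; see~\cite{MP} for information flow on trees, and~\cite{ABGS} for a recent use of such a coupling. We shall need success on every branch, and so we first condition on success. As in Marton's proof of the blowing-up lemma~\cite{Marton}, the effect of the conditioning is controlled by relative entropy.

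Write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, with natural logarithms, and $h$ for the binary entropy function. We use the chain rule, convexity and data processing for $D$, and Pinsker's inequality $\|\nu-\nu'\|_{TV}\leq\sqrt{D(\nu\|\nu')/2}$; see~\cite{CT}. The chain rule also gives
\begin{equation}\label{eqn:MI}
  I(A;B\mid C)\leq\KL{\law(A,B,C)}{\nu}
\end{equation}
for any law $\nu$ under which the first two coordinates are conditionally independent given the third.

Fix a co-adapted coupling, an integer $T\geq1$ and a number $\ell\geq1$ such that
\begin{equation}\label{eqn:success}
  \prob{X_T=Y_T}\geq e^{-\ell}\,.
\end{equation}
Let $\omega_t=(X_s,Y_s)_{s\leq t}$ be the history at time $t$. By the tower property, Definition~\ref{defn:co} holds with $\mathcal F_t=\sigma(\omega_t)$. Let $\sP$ be the law of $\omega_T$, and let $\sQ$ be $\sP$ conditioned on $\{X_T=Y_T\}$. Put
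\[
  \kappa_0=\KL{\sQ(\omega_0\in\cdot)}{\pi\otimes\pi},\qquad
  \kappa_t=\mathbb E_{\sQ}\,\KL{\sQ(\omega_t\in\cdot\mid\omega_{t-1})}{\sP(\omega_t\in\cdot\mid\omega_{t-1})}.
\]
These numbers are non-negative, and
\begin{equation}\label{eqn:kappa}
  \kappa_0+\kappa_1+\dots+\kappa_T=\KL{\sQ}{\sP}\leq\ell\,.
\end{equation}

Let $\tree$ be a finite rooted tree whose root has height $0$ and whose leaves all have height $T$. We assign to each vertex of height $t$ a history $\omega_t$, as follows:
\begin{itemize}
  \item the history at the root has law $\sQ(\omega_0\in\cdot)$;
  \item given all histories of height less than $t$, each vertex of height $t$ independently extends the history $\omega_{t-1}$ of its parent, according to $\sQ(\omega_t\in\cdot\mid\omega_{t-1})$.
\end{itemize}
Call the resulting law $\sQ_\tree$, and write $(X_v,Y_v)$ for the last pair in the history at $v$. Every path from the root to a leaf has law $\sQ$. In particular $X_v=Y_v$ at every leaf.

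Let $\sR_\tree$ be the law of the ordinary stationary chain indexed by $\tree$: the root has law $\pi$, and each vertex independently takes a $P$-step from its parent.

\begin{lem}\label{lem:tree}
Suppose that $\tree$ has $N$ leaves, and let $U$ be the vector of values $X_v$ at the leaves. Under $\sQ_\tree$,
\[
  \KL{\law\big((X_v)_{v\in\tree}\big)}{\sR_\tree}\leq N\ell
  \qquad\text{and}\qquad I(X_0;U)\leq N\ell\,,
\]
where $X_0$ is the value at the root.
\end{lem}

\begin{proof}
Define $\sP_\tree$ in the same way as $\sQ_\tree$, using $\sP$ in place of $\sQ$. There are at most $N$ vertices of each height, so the chain rule and \eqref{eqn:kappa} give
\[
  \KL{\sQ_\tree}{\sP_\tree}=\sum_{v\in\tree}\kappa_{\mathrm{height}(v)}\leq N\ell\,.
\]
List the vertices in order of height. Under $\sP_\tree$, given the histories at all vertices listed before $v$, the value $X_v$ has law $P(X_u,\cdot)$, where $u$ is the parent of $v$. This is the co-adapted property. Hence $(X_v)$ has law $\sR_\tree$ under $\sP_\tree$, and the first claim follows by data processing.

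For the same reason, $(X_0,(Y_v))$ has law $\pi\otimes\sR_\tree$ under $\sP_\tree$. By \eqref{eqn:MI}, $I(X_0;(Y_v))\leq N\ell$ under $\sQ_\tree$. Under this law $U$ is a function of $(Y_v)$, which proves the second claim.
\end{proof}

For random variables $W,X,X'$ with finitely many values, define
\[
  \Lambda(W;X,X')=I(X;W)-I(X';W)\,.
\]
We think of $W$ as an observation, and of $\Lambda$ as the information it loses when we move from $X$ to $X'$. The next lemma, whose proof is the mixture argument of~\cite{AF}, shows that this loss is stable however many values $W$ may take.

\begin{lem}\label{lem:cont}
Let $E\subseteq V\times V$ have at most $r$ elements in each row and in each column. Consider two laws for $(W,X,X')$, at total variation distance $\eps$, under both of which $(X,X')\in E$. Their values of $\Lambda(W;X,X')$ differ by at most $4(\eps\log r+h(\eps))$.
\end{lem}

\begin{proof}
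We have
\[
  \Lambda(W;X,X')=H(X'\mid X,W)-H(X\mid X',W)-H(X'\mid X)+H(X\mid X')\,.
\]
Let $F$ be any one of these four conditional entropies, viewed as a function of the law. It takes values in $[0,\log r]$ on laws under which $(X,X')\in E$. The two given laws can be written as $(1-\eps)\nu+\eps\nu_i$, $i=1,2$. Conditioning on the component of the mixture shows that
\[
  0\leq F\big((1-\eps)\nu+\eps\nu_i\big)-(1-\eps)F(\nu)-\eps F(\nu_i)\leq h(\eps)\,.
\]
The two values of $F$ thus differ by at most $\eps\log r+h(\eps)$.
\end{proof}

\section{The coupling time}\label{sec:main}

We can now state our main result.

\begin{thm}\label{thm:main}
For every co-adapted coupling and every integer $k\geq1$,
\begin{equation}\label{eqn:main}
  \prob{\tau\leq kM}\leq3\exp\left(-\frac{M^{2^{-k-1}}}{784\,k^4}\right).
\end{equation}
In particular, for each $\eps\in(0,1)$,
\[
  \prob{\tau\leq(1-\eps)M\log_2\log M}\longrightarrow0\qquad\text{as }M\to\infty\,,
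\]
uniformly over all reversible chains and all their co-adapted couplings.
\end{thm}

The proof follows the information that the leaves of a tree carry about the walker on one distinguished branch, the \emph{spine}. At time $T$ this information is at least about $M\log\Delta$. At time $0$ it is negligible, by Lemma~\ref{lem:tree}. So it must all be lost as we move down the spine, and one step can lose at most $\log\Delta$.

Now attach many copies of this tree along a new spine. Each copy supplies at least the information that it would lose over the \emph{next} stretch of the spine. By reversibility, this is about what it loses over the \emph{previous} stretch. Everything supplied must again be lost by time $0$. The total loss along the spine therefore grows by about $M\log\Delta$ each time the construction is repeated, although it can never exceed $T\log\Delta$.

To make this precise, keep assumption \eqref{eqn:success}, and fix integers $k\geq1$ and $B\geq\max\{2,\ell\}$. Put
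\[
  n_0=1\,,\qquad n_j=B^{2^{j-1}}\quad(1\leq j\leq k)\,.
\]
Assume that $n_k$ divides $T$, and let $\delta_j=T/n_j$. Then $\delta_j$ divides $\delta_{j-1}$. Let
\[
  A_j=\{\delta_j,2\delta_j,\dots,T-\delta_j\}\,,
\]
so that $A_0$ is empty. For $0\leq t\leq T$, define trees $\tree_j(t)$, with root at height $t$ and leaves at height $T$, by the following rules:
\begin{itemize}
  \item $\tree_j(t)$ contains a path, its spine, from height $t$ to height $T$;
  \item for each $a\in A_j$ with $a\geq t$, a copy of $\tree_{j-1}(a)$ is attached by identifying its root with the spine vertex of height $a$.
\end{itemize}
Write $\tree_j=\tree_j(0)$, and let $N_j$ be its number of leaves. Then $N_0=1$ and $N_j\leq n_jN_{j-1}$, so $N_j\leq B^{2^j-1}$. For $j\geq1$ this gives
\begin{equation}\label{eqn:leaves}
  N_{j-1}\leq n_j/B\qquad\text{and}\qquad N_j\leq n_j^2/B\,.
\end{equation}

Under $\sQ_{\tree_j}$, let $X_t$ and $\omega_t$ denote the value and the history at the spine vertex of height $t$. This vertex and its descendants form a copy of $\tree_j(t)$; let $U^j_t$ be the vector of values at its leaves. For $a\in A_j$, let $W^j_a$ be the vector of values at the leaves of the tree attached at height $a$. The total loss along the spine is
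\[
  S_j=\sum_{t=1}^T\Lambda(U^j_t;X_t,X_{t-1})\,.
\]
Each term is at most $H(X_t\mid X_{t-1})\leq\log\Delta$, and so
\begin{equation}\label{eqn:cap}
  S_j\leq T\log\Delta\,.
\end{equation}
If $\delta$ divides $\delta_j$ and $a$ is a multiple of $\delta$, then $U^j_t=U^j_a$ for $a-\delta<t\leq a$. The sum therefore telescopes within each block of length $\delta$:
\begin{equation}\label{eqn:blocks}
  S_j=\sum_{a\in\{\delta,2\delta,\dots,T\}}\Lambda(U^j_a;X_a,X_{a-\delta})\,.
\end{equation}

Our first proposition accounts for the information supplied by the attached trees.

\begin{prop}\label{prop:gain}
For $0\leq j\leq k$,
\[
  S_j\geq M\log\Delta-\ell-n_jN_j\ell+\sum_{a\in A_j}\Lambda(W^j_a;X_a,X_{a+\delta_j})\,.
\]
\end{prop}

\begin{proof}
Write $\delta=\delta_j$ and drop the superscript $j$. We have $U_T=X_T$, $U_\delta=U_0$, and $U_a=(W_a,U_{a+\delta})$ for $a\in A_j$. Regrouping the terms of \eqref{eqn:blocks} gives
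\begin{equation}\label{eqn:balance}
  S_j=H(X_T)-I(X_0;U_0)+\sum_{a\in A_j}I(X_a;W_a\mid U_{a+\delta})\,.
\end{equation}
Since $\sQ(X_T=x)\leq e^\ell\pi(x)$, we have $H(X_T)\geq M\log\Delta-\ell$. By Lemma~\ref{lem:tree}, $I(X_0;U_0)\leq N_j\ell$.

Now let $a\in A_j$ and $b=a+\delta$. As conditioning reduces entropy,
\begin{align*}
  I(X_a;W_a\mid U_b)&=H(W_a\mid U_b)-H(W_a\mid X_a,U_b)\\
  &\geq H(W_a\mid X_b,U_b)-H(W_a\mid X_a)\\
  &=\Lambda(W_a;X_a,X_b)-I(W_a;U_b\mid X_b)\,.
\end{align*}
Under $\sR_{\tree_j}$ the vectors $W_a$ and $U_b$ are conditionally independent given $X_b$. Hence $I(W_a;U_b\mid X_b)\leq N_j\ell$, by \eqref{eqn:MI} and Lemma~\ref{lem:tree}. Substitute these bounds into \eqref{eqn:balance}, noting that $|A_j|=n_j-1$.
\end{proof}

The second proposition exchanges the future of the spine for its past, and this is where reversibility enters. Conditioning on success spoils the symmetry between the two. But the grid $A_j$ has many more points than $\tree_{j-1}$ has leaves, so the damage in a typical block is small.

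\begin{prop}\label{prop:reverse}
For $1\leq j\leq k$,
\[
  \sum_{a\in A_j}\Lambda(W^j_a;X_a,X_{a+\delta_j})\geq S_{j-1}-7\sqrt{\ell/B}\;T\log\Delta-3n_j\,.
\]
\end{prop}

\begin{proof}
Write $\delta=\delta_j$. For $a\in A_j$ define
\[
  \nu_a^+=\law(W^j_a,X_a,X_{a+\delta})\ \text{ under }\sQ_{\tree_j}\,,\qquad
  \nu_a^-=\law(U^{j-1}_a,X_a,X_{a-\delta})\ \text{ under }\sQ_{\tree_{j-1}}\,.
\]
The first two coordinates have the same joint law in both cases: they are obtained by drawing $\omega_a$ from $\sQ$ and continuing it along $\tree_{j-1}(a)$. Let $\nu_a$ be the law which has this same marginal, and under which the third coordinate, given the first two, has law $P^\delta(X_a,\cdot)$.

We first compare $\nu_a^+$ with $\nu_a$. Given $\omega_a$, the value $X_{a+\delta}$ is independent of $W^j_a$. Also $\sP(X_{a+\delta}\in\cdot\mid\omega_a)=P^\delta(X_a,\cdot)$. Convexity, data processing and the chain rule therefore give
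\[
  \KL{\nu_a^+}{\nu_a}\leq\mathbb E_{\sQ}\,\KL{\sQ(X_{a+\delta}\in\cdot\mid\omega_a)}{P^\delta(X_a,\cdot)}\leq\kappa_{a+1}+\dots+\kappa_{a+\delta}\,.
\]
By \eqref{eqn:kappa},
\begin{equation}\label{eqn:forward}
  \sum_{a\in A_j}\KL{\nu_a^+}{\nu_a}\leq\ell\,.
\end{equation}

Next we compare $\nu_a^-$ with $\nu_a$. On $\tree_{j-1}$, let $\mathcal G_a$ be generated by the values $X_v$ at the spine vertex of height $a$ and all its descendants. Then $\mathcal G_T\subseteq\mathcal G_{T-\delta}\subseteq\dots\subseteq\mathcal G_0$. The pair $(U^{j-1}_a,X_a)$ is $\mathcal G_a$-measurable, and $X_{a-\delta}$ is $\mathcal G_{a-\delta}$-measurable. Under $\sR_{\tree_{j-1}}$ the spine is a stationary reversible chain, so the conditional law of $X_{a-\delta}$ given $\mathcal G_a$ is $P^\delta(X_a,\cdot)$. Working under $\sQ_{\tree_{j-1}}$, convexity, the chain rule along this filtration, and Lemma~\ref{lem:tree} give
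\begin{align}
  \sum_{a\in A_j}\KL{\nu_a^-}{\nu_a}
  &\leq\sum_{a\in A_j}\mathbb E\,\KL{\law(X_{a-\delta}\mid\mathcal G_a)}{P^\delta(X_a,\cdot)}\nonumber\\
  &\leq\KL{\law\big((X_v)_{v\in\tree_{j-1}}\big)}{\sR_{\tree_{j-1}}}\leq N_{j-1}\ell\,.\label{eqn:backward}
\end{align}

Let $\eps_a=\|\nu_a^+-\nu_a^-\|_{TV}$. By the Pinsker and Cauchy--Schwarz inequalities, together with \eqref{eqn:forward}, \eqref{eqn:backward} and \eqref{eqn:leaves},
\[
  \sum_{a\in A_j}\eps_a\leq\sqrt{n_j\ell/2}+\sqrt{n_jN_{j-1}\ell/2}\leq n_j\sqrt{2\ell/B}\,.
\]
The set $E=\{(x,x'):P^\delta(x,x')>0\}$ is symmetric, and has at most $\Delta^\delta$ elements in each row. It contains the last two coordinates under both $\nu_a^+$ and $\nu_a^-$. Since $n_j\delta=T$ and $4h(\eps_a)<3$, Lemma~\ref{lem:cont} yields
\[
  \sum_{a\in A_j}\Lambda(W^j_a;X_a,X_{a+\delta})\geq\sum_{a\in A_j}\Lambda(U^{j-1}_a;X_a,X_{a-\delta})-4\sqrt{2\ell/B}\;T\log\Delta-3n_j\,.
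\]
By \eqref{eqn:blocks}, the sum on the right is $S_{j-1}$ with the term $a=T$ omitted. That term is at most $\delta\log\Delta$, and $\delta\leq T/B\leq T\sqrt{\ell/B}$. The result follows because $4\sqrt2+1<7$.
\end{proof}

It remains to combine the two propositions and choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\ell\leq B\leq n_j$ for $j\geq1$, \eqref{eqn:leaves} gives $\ell+n_jN_j\ell+3n_j\leq5n_k^3$. Also $2\ell\leq5n_k^3$. Propositions~\ref{prop:gain} and~\ref{prop:reverse} thus show that $S_0\geq M\log\Delta-5n_k^3$ and
\[
  S_j\geq S_{j-1}+M\log\Delta-5n_k^3-7\sqrt{\ell/B}\;T\log\Delta\qquad(1\leq j\leq k)\,.
\]
Add these inequalities, apply \eqref{eqn:cap} to $S_k$, and divide by $\log\Delta\geq\log2$:
\begin{equation}\label{eqn:key}
  (k+1)\big(M-8n_k^3\big)\leq T\big(1+7k\sqrt{\ell/B}\big)\,.
\end{equation}

Given $k$, now choose
\[
  B=\big\lfloor M^{2^{-k-1}}\big\rfloor\,,\qquad\ell=\frac{B}{784\,k^4}\,.
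\]
If $\ell<1$ then the right-hand side of \eqref{eqn:main} exceeds $3/e$, and there is nothing to prove. Otherwise $784k^4\leq B\leq n_k\leq M^{1/4}$. Let $T$ be the least multiple of $n_k$ with $T\geq kM$, so that $T\leq kM+M^{1/4}$. If \eqref{eqn:success} held, then \eqref{eqn:key} would give
\[
  (k+1)\big(1-8M^{-1/4}\big)\leq\big(k+M^{-3/4}\big)\Big(1+\frac1{4k}\Big)\,.
\]
This is false, since the left-hand side exceeds $k+0.9$ and the right-hand side is less than $k+0.3$. Hence
\[
  \prob{\tau\leq kM}\leq\prob{X_T=Y_T}<e^{-\ell}\,,
\]
which implies \eqref{eqn:main}.

For the last assertion take $k=\lceil(1-\eps)\log_2\log M\rceil$. Then $M^{2^{-k-1}}\geq\exp\big(\frac14(\log M)^\eps\big)$, which grows faster than $k^4$.
\end{proof}

\begin{rem}
Reversibility cannot be dropped. Consider the chain on $\{0,1\}^m$ that deletes the first digit and appends a fair random digit. Its equilibrium distribution is uniform and $\Delta=2$, so $M=m$. Appending the same digit to both copies is a co-adapted coupling with $\tau\leq M$.
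\end{rem}

\section{Random walks on groups}\label{sec:groups}

For the hypercube and its relatives, a different argument gives the optimal order. Let $G$ be a finite group, and let $\mu$ be a conjugacy-invariant law on $G$ supported on at most $\Delta$ points. (If $G$ is abelian, every law is conjugacy-invariant.) Put $P(x,xg)=\mu(g)$. Then $\pi$ is uniform and $M=\log|G|/\log\Delta$. Reversibility is not needed in this section.

\begin{thm}\label{thm:group}
The following hold for every co-adapted coupling of such a walk.
\begin{enumerate}
  \item[(a)] For $\eps\in(0,\frac12)$ and $M\geq M_0(\eps)$,
  \[
    \prob{\tau\leq(\tfrac12-\eps)M\log M}\leq\exp(-M^{\eps/2})\,.
  \]
  \item[(b)] For every $C\geq1$ there exist $c>0$ and $n_0$ such that, if $G=\ZZ_2^n$, $n\geq n_0$ and $\Delta\leq Cn$, then
  \[
    \prob{\tau\leq c\,n\log n}\leq\exp(-n^{1/3})\,.
  \]
\end{enumerate}
\end{thm}

Part (a) is sharp up to a factor of two. Indeed, take $G=\ZZ_q^N$ with $q=N^N$, and resample one uniformly chosen coordinate at each step. Then $M\sim N$, and using the same updates in both copies gives $\tau\sim N\log N$. Part (b) says that no choice of $O(n)$ generators and weights improves on the order achieved in~\cite{CJ}.

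The proof adds noise to the difference of the two walks, and shows that the information which survives the noise decays slowly. The noise is chosen by a minimisation, in the spirit of Petridis~\cite{Petridis}.

\begin{prop}\label{prop:group}
Let $\theta\in(0,1)$, let $s\geq0$ be an integer, and put
\[
  A=\log|G|-H(\mu^{*s})-\frac{H(\mu^{*(s+1)})-H(\mu^{*s})}{\theta}\,.
\]
If \eqref{eqn:success} holds with $1\leq\ell\leq T/2$, then $(1-\theta)^TA\leq C_0\sqrt{\ell T}\log(\Delta T)$, where $C_0$ is an absolute constant.
\end{prop}

\begin{proof}
Conjugating both walks by a single independent uniform element of $G$ preserves all of our assumptions. We may therefore suppose that, under $\sQ$, the law $\zeta_t$ of $Z_t=X_t^{-1}Y_t$ is conjugacy-invariant. We work under $\sQ$ throughout.

Among conjugacy-invariant laws, let $\rho$ minimise
\[
  \Phi(\rho)=H(\rho*\mu)-(1-\theta)H(\rho)\,.
\]
From $\theta H(\rho)\leq\Phi(\rho)\leq\Phi(\mu^{*s})$ we obtain $\log|G|-H(\rho)\geq A$. Let $K$ have law $\rho$ and be independent of the walks, and put
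\[
  J_t=I(Z_t;Z_tK)=H(\zeta_t*\rho)-H(\rho)\,.
\]
Then $J_T=0$. Also $J_0\geq A-\ell$, because $\zeta_0\leq e^\ell/|G|$ pointwise.

Fix $1\leq t\leq T$. Write $Z=Z_{t-1}$, $\xi=X_{t-1}^{-1}X_t$ and $\eta=Y_{t-1}^{-1}Y_t$, so that $Z_t=\xi^{-1}Z\eta$. Each of the pairs $(Z,\xi)$ and $(Z,\eta)$ has relative entropy at most $\kappa_t$ with respect to $\zeta_{t-1}\otimes\mu$. As $\rho$ is conjugacy-invariant, $(Z,ZK\eta)$ has the same law as $(Z,Z\eta K)$. Hence
\begin{equation}\label{eqn:g1}
  I(Z;ZK\eta)\leq I(Z;\xi)+H(Z_tK\mid\xi)-H(\eta K\mid Z,\xi)\leq\kappa_t+J_t\,.
\end{equation}
Let $\eta'$ have law $\mu$ and be independent of everything else. The inequality $\Phi(\zeta_{t-1}*\rho)\geq\Phi(\rho)$ says that
\begin{equation}\label{eqn:g2}
  I(Z;ZK\eta')=H(\zeta_{t-1}*\rho*\mu)-H(\rho*\mu)\geq(1-\theta)J_{t-1}\,.
\end{equation}
The triples $(Z,ZK,ZK\eta)$ and $(Z,ZK,ZK\eta')$ are at total variation distance $\eps_t\leq\sqrt{\kappa_t/2}$. Lemma~\ref{lem:cont}, with $r=\Delta$, compares the left-hand sides of \eqref{eqn:g1} and \eqref{eqn:g2}, and gives
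\[
  J_t\geq(1-\theta)J_{t-1}-\kappa_t-4\big(\eps_t\log\Delta+h(\eps_t)\big)\,.
\]
By \eqref{eqn:kappa}, the average of $\eps_1,\dots,\eps_T$ is at most $\bar\eps=\sqrt{\ell/(2T)}\leq\frac12$. Iterating, and using the concavity of $h$, we find that
\[
  (1-\theta)^TA\leq2\ell+4T\big(\bar\eps\log\Delta+h(\bar\eps)\big)\,.
\]
The bound $h(\bar\eps)\leq\bar\eps\log(e/\bar\eps)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
(a) Take $s=0$, $\theta=(1+\eps)/M$, $T=\lfloor(\frac12-\eps)M\log M\rfloor$ and $\ell=M^{\eps/2}$. Then $A\geq\frac{\eps}{1+\eps}M\log\Delta$, and $(1-\theta)^T\geq M^{-1/2+\eps/2}$ for large $M$. On the other hand,
\[
  \sqrt{\ell T}\log(\Delta T)\leq M^{1/2+\eps/4+o(1)}\log\Delta\,.
\]
By Proposition~\ref{prop:group}, \eqref{eqn:success} fails when $M$ is large.

(b) For $1\leq s\leq n$, the law $\mu^{*s}$ is supported on at most $\sum_{i\leq s}\binom{\Delta}{i}\leq(eCn/s)^s$ points. So there is $c'>0$, depending only on $C$, such that $s=\lfloor c'n\rfloor$ satisfies $H(\mu^{*s})\leq\frac14\log|G|$. The entropy increments of a random walk are non-increasing~\cite{KV}, whence $H(\mu^{*(s+1)})-H(\mu^{*s})\leq H(\mu^{*s})/s$. With $\theta=1/s$ we therefore have $A\geq\frac12\log|G|$.

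Take $T=\lfloor\frac14s\log n\rfloor$ and $\ell=n^{1/3}$. Then $(1-\theta)^TA\geq n^{3/4-o(1)}$, while $\sqrt{\ell T}\log(\Delta T)\leq n^{2/3+o(1)}$. Again \eqref{eqn:success} fails for large $n$.
\end{proof}

\section{Maximal coupling}\label{sec:maximal}

By a theorem of Griffeath~\cite{Griffeath}, from any two states $x$ and $y$ there is a coupling for which the probability that $\tau>t$ equals $\|P^t(x,\cdot)-P^t(y,\cdot)\|_{TV}$ for every $t$. For a lazy reversible chain with spectral gap $\gamma$, this distance is at most $2e^{-\gamma t}/\min_z\pi(z)$; see~\cite{LP}. On a family of expanders a maximal coupling thus has $\tau=O(\log n)$ with high probability.

Co-adapted couplings are known to be exactly maximal only in special circumstances~\cite{Kuwada,BK}, and they may fail to achieve the exponential rate given by the spectral gap~\cite{BurdzyKendall}. Theorem~\ref{thm:main} shows that on expanders they always miss the order of the mixing time.

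On the hypercube, Matthews~\cite{Matthews} recovered the correct time by using the future of one of the walks. On an expander, a short view of the future does not suffice. Call a coupling \emph{$L$-block co-adapted} if $(X_{sL},Y_{sL})_{s\geq0}$ is a co-adapted coupling for $P^L$. Such a coupling may match the next $L$ steps of the two walks in any way it likes.

\begin{cor}\label{cor:exp}
Consider lazy simple random walks on a family of expanders with degrees at most $d$. With probability tending to one:
\begin{enumerate}
  \item[(a)] a maximal coupling has $\tau=O(\log n)$;
  \item[(b)] every co-adapted coupling has $\displaystyle\tau\geq(1-o(1))\,\frac{\log n\;\log_2\log\log n}{\log(d+1)}$;
  \item[(c)] if $L=o(\log n)$, every $L$-block co-adapted coupling has $\tau>C\log n$, for any fixed $C$.
\end{enumerate}
Parts (b) and (c) hold for all connected graphs with degrees at most $d$.
\end{cor}

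\begin{proof}
Part (a) was explained above, and (b) follows from Theorem~\ref{thm:main}. For (c), note that $P^L$ is reversible and has at most $\Delta^L$ non-zero entries in each row. Its parameter is therefore $M/L$, which tends to infinity. The sampled chains have coupling time at most $\tau/L+1$, and we apply \eqref{eqn:main} to them with a large fixed $k$.
\end{proof}

Finally we indicate how far (b) could be improved. One can run a hypercube coupling inside a replacement product, a standard construction of expanders~\cite{RVW}.

\begin{exa}
Choose non-zero vectors $v_1,\dots,v_N\in\ZZ_2^m$, with $N=O(m)$, such that $v_1,\dots,v_m$ is the standard basis and every non-zero linear functional equals $1$ on at least a fixed proportion of the $v_u$. (Random choices for $u>m$ will do.) Let $\Gamma$ be a $d$-regular expander on $\{1,\dots,N\}$. On $\ZZ_2^m\times\{1,\dots,N\}$, join $(\sigma,u)$ to $(\sigma+v_u,u)$, and to $(\sigma,u')$ whenever $u'$ is adjacent to $u$ in $\Gamma$. The lazy walk crosses each edge with probability $q=1/(2d+2)$.

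Let $R$ be the transition matrix of the second coordinate, and $\gamma$ its spectral gap. For a set $A$ of vertices of $\Gamma$, let $R_A$ be obtained from $R$ by subtracting $2q$ from the diagonal entries in $A$. Its entries are non-negative. If $g$ denotes a function $f$ minus its mean, then
\begin{equation}\label{eqn:kill}
  \frac{|A|}{N}\|f\|^2\leq2\sum_{u\in A}f(u)^2+3\|g\|^2\,,
\end{equation}
while $\langle f,(I-R_A)f\rangle\geq2q\sum_{u\in A}f(u)^2+\gamma\|g\|^2$. Hence $\|R_A\|\leq1-c|A|/N$ for a constant $c>0$. On functions $(-1)^{\varphi(\sigma)}f(u)$, with $\varphi$ linear, the walk acts as $R_A$ with $A=\{u:\varphi(v_u)=1\}$. So these graphs are expanders, with $n=N2^m$ vertices.

Run two walks independently until their second coordinates agree. The analogue of \eqref{eqn:kill} for $R\otimes R$ and the diagonal shows that this takes $O(N\log N)$ steps with high probability. From then on let the walks make the same moves, with one exception: when $u\leq m$ and coordinate $u$ is unmatched, they add $v_u$ on disjoint events. A given coordinate $i$ is still unmatched $t$ steps later with probability at most $\sqrt N\,\|R_{\{i\}}\|^t\leq\sqrt N e^{-ct/N}$. This co-adapted coupling therefore has $\tau=O(\log n\,\log\log n)$ with high probability.
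\end{exa}

The smallest factor that co-adapted couplings can lose on a family of expanders thus lies, in order of magnitude, between $\log\log\log n$ and $\log\log n$. We have not closed this gap. It arises because the number of leaves is roughly squared at each stage in Section~\ref{sec:main}. Theorem~\ref{thm:group} suggests that the order $M\log M$ is the truth for all reversible chains.

\begin{thebibliography}{99}

\bibitem{Aldous}
{\sc Aldous, D.} (1983). Random walks on finite groups and rapidly mixing Markov chains. In {\em S\'eminaire de Probabilit\'es XVII} (Lecture Notes in Math. {\bf 986}). Springer, Berlin, pp.~243--297.

\bibitem{AF}
{\sc Alicki, R. and Fannes, M.} (2004). Continuity of quantum conditional information. {\em J. Phys. A} {\bf 37,} L55--L57.

\bibitem{ABGS}
{\sc Azarmehr, A., Behnezhad, S., Ghafari, A. and Sudan, M.} (2026). Markov chains with rewinding. arXiv:2602.16028.

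\bibitem{BK}
{\sc Banerjee, S. and Kendall, W.~S.} (2017). Rigidity for Markovian maximal couplings of elliptic diffusions. {\em Probab. Theory Related Fields} {\bf 168,} 55--112.

\bibitem{BurdzyKendall}
{\sc Burdzy, K. and Kendall, W.~S.} (2000). Efficient Markovian couplings: examples and counterexamples. {\em Ann. Appl. Probab.} {\bf 10,} 362--409.

\bibitem{Connor}
{\sc Connor, S.} (2013). Optimal coadapted coupling for a random walk on the hyper-complete graph. {\em J. Appl. Probab.} {\bf 50,} 1117--1130.

\bibitem{CJ}
{\sc Connor, S. and Jacka, S.} (2008). Optimal co-adapted coupling for the symmetric random walk on the hypercube. {\em J. Appl. Probab.} {\bf 45,} 703--713.

\bibitem{CT}
{\sc Cover, T.~M. and Thomas, J.~A.} (2006). {\em Elements of Information Theory}, 2nd edn. Wiley.

\bibitem{Griffeath}
{\sc Griffeath, D.} (1975). A maximal coupling for Markov chains. {\em Z. Wahrscheinlichkeitstheorie und Verw. Gebiete} {\bf 31,} 95--106.

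\bibitem{KV}
{\sc Kaimanovich, V.~A. and Vershik, A.~M.} (1983). Random walks on discrete groups: boundary and entropy. {\em Ann. Probab.} {\bf 11,} 457--490.

\bibitem{KR}
{\sc Kumar, V.~S.~A. and Ramesh, H.} (2001). Coupling vs.\ conductance for the Jerrum--Sinclair chain. {\em Random Structures Algorithms} {\bf 18,} 1--17.

\bibitem{Kuwada}
{\sc Kuwada, K.} (2009). Characterization of maximal Markovian couplings for diffusion processes. {\em Electron. J. Probab.} {\bf 14,} 633--662.

\bibitem{LP}
{\sc Levin, D.~A. and Peres, Y.} (2017). {\em Markov Chains and Mixing Times}, 2nd edn. American Mathematical Society.

\bibitem{Marton}
{\sc Marton, K.} (1986). A simple proof of the blowing-up lemma. {\em IEEE Trans. Inform. Theory} {\bf 32,} 445--446.

\bibitem{Matthews}
{\sc Matthews, P.} (1987). Mixing rates for a random walk on the cube. {\em SIAM J. Algebraic Discrete Methods} {\bf 8,} 746--752.

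\bibitem{MP}
{\sc Mossel, E. and Peres, Y.} (2003). Information flow on trees. {\em Ann. Appl. Probab.} {\bf 13,} 817--844.

\bibitem{NN}
{\sc Nestoridi, E. and Nguyen, O.} (2018). On the mixing time of the Diaconis--Gangolli random walk on contingency tables over $\ZZ/q\ZZ$. arXiv:1808.06157.

\bibitem{Petridis}
{\sc Petridis, G.} (2012). New proofs of Pl\"unnecke-type estimates for product sets in groups. {\em Combinatorica} {\bf 32,} 721--733.

\bibitem{RVW}
{\sc Reingold, O., Vadhan, S. and Wigderson, A.} (2002). Entropy waves, the zig-zag graph product, and new constant-degree expanders. {\em Ann. of Math.} {\bf 155,} 157--187.

\bibitem{Salez}
{\sc Salez, J.} (2022). Sparse expanders have negative curvature. {\em Geom. Funct. Anal.} {\bf 32,} 1486--1513.

\end{thebibliography}

\end{document}
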